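\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\trans}[4]{#1\xrightarrow{#2/#3}#4}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}

\title{On Growth and Semidirect Products of\\Partial Automaton Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which semigroups are generated by partial or complete automata. D'Angeli, Rodaro and W\"achter proved that no semidirect product with a non-trivial subsemigroup of the free monogenic semigroup is of this kind. First, we extend their theorem to an optimal growth bound. If no idempotent of an infinite automaton semigroup generates an infinite right ideal, then the semigroup has at least $n(n+3)/2$ elements of length at most $n$. Then, we determine exactly which semidirect products with a subsemigroup of a free semigroup of any rank are automaton semigroups, and we do the same for products of a finite semigroup with a subsemigroup of an abelian group. Finally, we classify the commutative semigroups of linear growth generated by partial automata and those generated by complete automata. We also show that it is undecidable whether a partial automaton generates a complete automaton semigroup.
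\end{abstract}

\section{Introduction}

Automaton semigroups are generated by finite letter-to-letter transducers. The study of their class as a whole goes back to Cain \cite{cain}, who showed that it contains all finite semigroups and all free and free commutative semigroups of finite rank at least two. Many closure properties were found afterwards \cite{bc15,bc17,bww}.

Much less is known about semigroups outside the class, once the necessary conditions of finite generation, residual finiteness and a decidable word problem are met. Cain excluded the free monogenic semigroup $q^+$ \cite[Proposition~4.3]{cain}. Brough and Cain excluded the non-trivial subsemigroups $T$ of $(q^+)^0$ \cite[Theorem~15]{bc17}. D'Angeli, Rodaro and W\"achter excluded all semidirect products $F\rtimes T$ with such a $T$, even for partial automata \cite[Theorem~19]{drw}. Their theorem is the closest earlier work known to us. Its proof uses a homomorphism to $(q^+)^0$ with fibers of bounded size and a calculation in the semidirect product. Both \cite{bc17} and \cite{drw} point out the lack of a general method.

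Partial automata raise a second issue. It is shown in \cite{drw} that they generate the same semigroups as complete automata if and only if an adjoined zero can always be removed from a complete automaton semigroup, which is a question of Cain \cite[Open problem~5.3]{cain}.

After some preliminaries, we show that the above non-examples are explained by growth. An infinite automaton semigroup in which $eS$ is finite for all idempotents $e$ has at least $n(n+3)/2$ elements of length at most $n$ (Theorem~\ref{thm:growth}). No homomorphism or product structure is assumed, and the bound is attained. It follows that the class of automaton semigroups is not closed under passing to the opposite semigroup. Next, we turn \cite[Theorem~19]{drw} into an equivalence for subsemigroups $T$ of arbitrary free monoids and abelian groups (Theorem~\ref{thm:semidirect}). In particular, we classify the automaton semigroups that embed into a free semigroup and those that are cancellative and commutative. Finally, we prove a converse of the growth theorem for commutative semigroups of linear growth and determine which of them need a partial automaton (Theorem~\ref{thm:commutative}). Some do, so Cain's question has a negative answer. In general, it is undecidable whether a partial automaton is needed (Theorem~\ref{thm:undecidable}).

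\section{Automaton Semigroups}

\paragraph*{Semigroups and Words.}
We write $S^1$ and $S^0$ for $S$ with a new identity or a new zero. For $v\in S$, we let $v^*=\{1,v,v^2,\dots\}\subseteq S^1$. The free monogenic monoid is $q^*$. Commutative subsemigroups of free monoids embed into $q^*$. If two words $u,v$ do not commute, they generate a free semigroup. Moreover, a word from $\{u,v\}^*u$ and a word from $\{u,v\}^*v$ then have no common suffix of length $|uv|$ \cite[Section~2.3]{shallit}.

\paragraph*{Automata.}
An \emph{automaton} has a finite state set $Q$, a finite non-empty alphabet $\Sigma$ and at most one transition $\trans{p}{x}{y}{p'}$ for each $(p,x)\in Q\times\Sigma$. It is \emph{complete} if there is always exactly one. Each state defines a partial map on $\Sigma^*$, sending the input of a run to its output. A semigroup isomorphic to the one generated by these maps is an \emph{automaton semigroup}. It is a \emph{complete automaton semigroup} if the automaton can be chosen complete.

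We write maps on the right, as in \cite{bc17}. Among our theorems, only Theorem~\ref{thm:growth} depends on this choice. With the left actions of \cite{drw}, one has to read $Se$ for $eS$ there.

Let $s$ be an element of an automaton semigroup $S$. If $ws$ is defined, the \emph{section} $s|_w\in S$ is given by $(ww')s=(ws)(w'\,s|_w)$. We have
\[
  (st)|_w=s|_w\,t|_{ws}\qquad\text{and}\qquad s|_{ww'}=(s|_w)|_{w'}.
\]
The sections of a product of $n$ states are products of $n$ states, so each element has finitely many sections. A subset of $S$ is \emph{closed} if it contains all sections of its elements. We use three facts.
\begin{itemize}
\item[(A1)] Automaton semigroups are residually finite, since they act on the finite sets $\Sigma^n$.
\item[(A2)] An automaton semigroup with a zero is complete, and $S^0$ is a complete automaton semigroup for every automaton semigroup $S$ \cite[Proposition~6 and Corollary~8]{drw}.
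\item[(A3)] For every $B$, only finitely many elements of $S$ have at most $B$ sections. Indeed, each of them is a state of an automaton over $\Sigma$ with at most $B$ states. This is the counting argument behind \cite[Lemma~14]{bc17} and \cite[Lemma~17]{drw}.
\end{itemize}

\paragraph*{Cocycles and Recursions.}
A \emph{cocycle} of a semigroup $S$ with values in a semigroup $H$ consists of a partial right action of $S$ on a finite set $X$ and of values $c(x,s)\in H$, defined whenever $xs$ is, with
\[
  c(x,st)=c(x,s)\,c(xs,t).
\]
It is \emph{total} if $xs$ is always defined. It \emph{separates} $s$ and $t$ if some $x$ has $xs\ne xt$ (possibly with one side undefined) or $c(x,s)\ne c(x,t)$.

For $H=S$, we speak of a \emph{recursion} and write $s|_x=c(x,s)$. A recursion makes $S$ act on $X^*$ by $(xw)s=(xs)(w\,s|_x)$. If this action is faithful and some finite generating set is closed, then $S$ is an automaton semigroup, and a complete one if the recursion is total. If two elements act equally on $X^*$, then so do their sections at any letter.

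We combine recursions by taking the disjoint union of their alphabets. A homomorphism $\psi$ to a finite semigroup $P$ gives a total recursion on the alphabet $P^1$ by $xs=x\psi(s)$ and $s|_x=s$. Adding it keeps closed sets closed and distinguishes elements with different images under $\psi$.

\paragraph*{Growth.}
For a fixed finite generating set, the \emph{normal form} of $s$ is the lexicographically first of the shortest words representing $s$. Its length is the \emph{length} $\len{s}$. The semigroup has \emph{linear growth} if it has $O(n)$ elements of length at most $n$. This includes finite semigroups, does not depend on the generating set and passes to finitely generated subsemigroups. The following lemma is the combinatorial form of Bergman's gap theorem \cite[Chapter~2]{kl}.

\begin{lemma}\label{lem:gap}
Suppose that, for some $n$, fewer than $n(n+3)/2$ elements of $S$ have length at most $n$. Then there are finitely many triples of words $(x,v,y)$ with $v$ non-empty such that each normal form is $xv^my$ for one of them and some $m\ge0$. In particular, $S$ has linear growth.
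\end{lemma}
\begin{proof}
For some $j$, there are at most $j$ normal forms of length $j$. Factors of normal forms are normal forms. By the Morse--Hedlund theorem \cite{mh}, a bi-infinite word all of whose factors are normal forms has a period of at most $j$, and hence has period $j!$. By compactness, there is an $M$ such that removing $M$ letters from both ends of any long normal form leaves a word of period $j!$.
\end{proof}

The lemma applies to every finite generating set of a semigroup of linear growth. We refer to the triples it provides as the \emph{basic triples}. It shows that an infinite semigroup of linear growth has an element of infinite order.

\begin{lemma}\label{lem:count}
Let $S$ have linear growth, let $u,v\in S$ and let $y\in S^1$.
\begin{enumerate}
\item The number of pairwise disjoint infinite sets of the form $zv^*$ with $z\in S^1$ is bounded in terms of $v$. The same holds for sets $v^*z$.
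\item There are $(i,j)\ne(i',j')$ with $v^iyu^j=v^{i'}yu^{j'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
An infinite set $zv^*$ or $v^*z$ has at least $n/\len v-O(1)$ elements of length at most $n$. The $n^2$ products $v^iyu^j$ with $1\le i,j\le n$ have length $O(n)$.
\end{proof}

\section{Non-Automaton Semigroups}

\paragraph*{Rays.}
A \emph{ray} in $S$ is a sequence $(pu^n)_{n\ge0}$ with $p\in S^1$ and $u\in S$ that takes infinitely many values. Its terms are then pairwise distinct. Rays will take over the role of the homomorphism to $(q^+)^0$ in \cite{drw}.

\begin{lemma}\label{lem:rays}
Let $S$ have linear growth.
\begin{enumerate}
\item For every ray, there is an $\alpha>0$ with $\len{pu^n}=\alpha n+O(1)$.
\item There are finitely many rays, the \emph{covering rays}, whose union contains all but finitely many terms of any ray.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a ray $(pu^n)$ and a basic triple $(x,v,y)$. Call $(n,m)$ a \emph{match} if $xv^my$ is the normal form of $pu^n$. In a match, $n$ and $m$ determine each other. Assume that the triple has infinitely many matches.

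By Lemma~\ref{lem:count}, we have $v^{i+l}yu^j=v^iyu^{j+k}$ for some integers $i,j,l\ge0$ and $k\ge-j$ with $(k,l)\ne(0,0)$. From now on, we only consider matches with $m\ge i$. If $l=0$, a match gives $pu^{n+j}=pu^{n+j+k}$, which is impossible. So $l>0$. For every $t\ge0$ and all sufficiently large $J$, we have $v^{i+lt}yu^J=v^iyu^{J+kt}$. Two matches $(n,m)$ and $(n',m+lt)$ therefore give $pu^{n'+J}=pu^{n+J+kt}$, that is, $n'=n+kt$. Since there are infinitely many matches, $k>0$. Consequently,
\begin{equation}\label{eq:transfer}
  v^{m+lt}yu^j=v^myu^{j+kt}\qquad\text{for all } m\ge i \text{ and } t\ge0.
\end{equation}

Put $\alpha=l|v|/k$. Looking at each residue class of $m$ modulo $l$, we obtain $\len{pu^n}=\alpha n+O(1)$ on the matches. One match and \eqref{eq:transfer} give $pu^{n+j+kt}=xv^{m+lt}yu^j$ for all $t$, so that $\len{pu^n}\le\alpha n+O(1)$ holds for all $n$. Hence all triples with infinitely many matches yield the same $\alpha$. They account for all large $n$, which proves the first claim.

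For the second claim, we make choices that do not depend on the ray. For each $v$ from a basic triple, choose a maximal set $Z_v\subseteq S^1$ such that the sets $zv^*$ with $z\in Z_v$ are infinite and pairwise disjoint. Call $y'\in S^1$ \emph{recurrent} for $v$ if $v^*y'$ is infinite and $v^{l'}y'=y'u'$ for some $l'\ge1$ and $u'\in S$. Choose a maximal set $Y_v$ of recurrent elements with pairwise disjoint sets $v^*y'$. Both $Z_v$ and $Y_v$ are finite by Lemma~\ref{lem:count}. For $z\in Z_v$ and $y'\in Y_v$, we have
\[
  zv^*y'=\bigcup_{0\le r<l'}zv^ry'(u')^*.
\]
The infinite sets on the right are our covering rays.

Return to the ray $(pu^n)$ and a match $(n,m)$. For $0\le r<k$, put $y_r=v^myu^{j+r}$. By \eqref{eq:transfer}, we have $v^ly_r=y_ru^k$ and $pu^{n+j+r+kt}=xv^{lt}y_r$. Thus $xv^*$ is infinite and $y_r$ is recurrent. By maximality, $xv^*$ meets some $zv^*$ with $z\in Z_v$, and $v^*y_r$ meets some $v^*y'$ with $y'\in Y_v$. So $xv^{lt}y_r\in zv^*y'$ for all large $t$, and the claim follows.
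\end{proof}

\paragraph*{Absorption.}
Let $S$ be a complete automaton semigroup, with lengths taken over the state set. For an ideal $I$, put
\[
  D(I)=\{gs\mid g\in S,\ s\in S^1,\ g=gd \text{ for some } d\in I\}.
\]
If this set is non-empty, it is an ideal contained in $I$. It is closed if $I$ is, since $g=gd$ implies $g|_w=g|_w\,d|_{wg}$.

\begin{lemma}\label{lem:prefix}
If $s=s|_w\,c$ for some word $w$ and some $c\in S$, then $s\in D(S)$.
\end{lemma}
\begin{proof}
Put $s_k=s|_{w^k}$. Taking the section at $w^k$ on both sides gives $s_k\in s_{k+1}S$. Since $s$ has finitely many sections, $s_i=s_j$ for some $i<j$. Then $s_i\in s_iS$ and $s\in s_iS^1$.
\end{proof}

The next lemma is the central step. It shows that taking sections along a ray must produce more and more factors from $D(S)$.

\begin{lemma}\label{lem:key}
Let $S$ be an infinite complete automaton semigroup of linear growth and let $D=D(S)$. For every $k\ge0$, there is a ray $(pu^n)$ in which $p$ is a product of $k$ elements of $D$.
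\end{lemma}
\begin{proof}
For $k=0$, take $p=1$ and any $u$ of infinite order. Now let $(pu^n)$ be a ray as required for $k$. For a word $w$, define
\[
  f_w(n)=u^n|_{wp}\qquad\text{and}\qquad g_w(n)=(pu^n)|_w=p|_w\,f_w(n),
\]
where $1|_w=1$. Call $w$ \emph{live} if $g_w$ takes infinitely many values. The empty word is live, and so are all prefixes of live words.

The sequence of words $wpu^n$ is eventually periodic, say with period $r$. For every large $n$, we thus have $f_w(n+rj)=f_w(n)u_n^j$ for all $j$, where $u_n=u^r|_{wpu^n}$. If $w$ is live, then $(g_w(n)u_n^j)_j$ is a ray. Otherwise, $g_w$ would take finitely many values, because each later value is one of these terms multiplied by fewer than $r$ sections of $u$. In particular, $(f_w(n)u_n^j)_j$ is a ray as well, and $f_w(n)$ lies on a covering ray for all large $n$.

If $f_w(n)\in D$ for some live $w$ and some $n\geq1$, the same holds for all larger $n$. Since $D$ is closed, $(g_w(n)u_n^j)_j$ is then a ray as required for $k+1$. We assume that this never happens and derive a contradiction.

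By Lemma~\ref{lem:rays}, there is a $B$ such that, on each covering ray, $\len{p'u'^{m'}}\le\len{p'u'^m}$ implies $m'\le m+B$. Let $R$ be $B+1$ times the number of covering rays. Fix a live word $w$ and a large $n$. Let $s_i=f_{w_i}(n)$, where $w_i$ is the prefix of $w$ of length $i$. Then $s_0=u^n$, and $s_{i+1}$ is a section of $s_i$ at a letter. All $s_i$ lie on covering rays and outside $D$. Suppose that $s_i=p'u'^m$ and $s_j=p'u'^{m'}$ with $i<j$ lie on the same covering ray. Lemma~\ref{lem:prefix} gives $m'\ge m$, and $\len{s_j}\le\len{s_i}$ gives $m'\le m+B$. So the path $s_0,s_1,\dots$ visits at most $R$ distinct elements. Removing its loops, we obtain
\begin{equation}\label{eq:short}
  f_w(n)=u^n|_{w'}\qquad\text{for some word } w' \text{ with } |w'|<R.
\end{equation}

Fix a non-principal ultrafilter on the natural numbers, and say that a statement holds \emph{almost always} if the set of $n$ satisfying it belongs to the ultrafilter. For each live $w$, a single $w'$ satisfies \eqref{eq:short} almost always. There are finitely many pairs $(p|_w,w')$. Hence there is a finite set $W$ of live words, containing the empty word, such that $g_w$ for any live $w$ almost always agrees with $g_{w''}$ for some $w''\in W$.

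Let $E$ consist of all sections of all values of $g_{wx}$, where $w\in W$ and $x$ is a letter such that $wx$ is not live. The set $E$ is finite and closed. Since $g_w(n)|_x=g_{wx}(n)$, the set $E\cup\{g_w(n)\mid w\in W\}$ is almost always closed. Thus infinitely many of the distinct elements $pu^n$ have at most $|E|+|W|$ sections. This contradicts (A3).
\end{proof}

\paragraph*{The Growth Bound.}
It remains to extract an idempotent from these factors.

\begin{theorem}\label{thm:growth}
Let $S$ be an infinite automaton semigroup such that $eS$ is finite for every idempotent $e\in S$. Then, for every finite generating set and every $n\ge1$, at least $n(n+3)/2$ elements of $S$ have length at most $n$.
\end{theorem}
\begin{proof}
Otherwise, $S$ has linear growth by Lemma~\ref{lem:gap}. Passing to $S^0$ preserves this and the hypothesis, so we may assume that $S$ is complete by (A2). The hypothesis yields:
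\begin{equation}\label{eq:large}
  \text{if $c^nS$ is infinite for all $n\ge1$, then $c$ has infinite order.}
\end{equation}
Among the closed ideals that contain an element of infinite order, choose one, $I$, that meets as few covering rays as possible. Such ideals exist, since $S$ is one.

First, we show that $D(I)$ contains an element of infinite order. The sections of an element of infinite order in $I$ generate an infinite complete automaton semigroup $T\subseteq I$ of linear growth. The set $D(T)$, formed inside $T$, is contained in $D(I)$. By Lemma~\ref{lem:key}, for every $k$ there is a ray $(d_1\cdots d_ku^n)$ with all $d_i\in D(I)$. Infinitely many $u^n$ have normal forms from the same basic triple $(x,v,y)$ of $S$. Therefore all the sets $z_iv^*$ with $z_i=d_i\cdots d_kx$ are infinite. For large $k$, two of them meet by Lemma~\ref{lem:count}. This gives $czv^m=zv^{m'}$, where $c=d_i\cdots d_{j-1}\in D(I)$ and $z=z_j$ for some $i<j$. By induction, $c^nzv^{nm+t}=zv^{nm'+t}$ for all $n$ and $t$. So $c$ has infinite order by \eqref{eq:large}.

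By the choice of $I$, the closed ideal $D(I)\subseteq I$ meets every covering ray that $I$ meets. An ideal that meets a ray contains all but finitely many of its terms. An element of infinite order has infinitely many powers on some covering ray. Hence every element of infinite order in $I$ has a power in $D(I)$.

Start with any $c_0\in I$ of infinite order. Given $c_i\in I$ of infinite order, write
\[
  c_i^{N_i}=g_is_i\qquad\text{with } g_i=g_ic_{i+1},\ c_{i+1}\in I,\ s_i\in S^1.
\]
We have $c_i^{N_i+t}=g_ic_{i+1}^ns_ic_i^t$ for all $n$ and $t$. So $c_{i+1}$ has infinite order by \eqref{eq:large}, and we can continue. Note that $g_i=g_ic_{i+1}^{N_{i+1}}\in Sg_{i+1}S^1$.

There are $i<j$ such that $c_i$ and $c_j$ have infinitely many powers on the same covering ray. Then some power $d$ of $c_j$ lies in $c_i^{N_i}S^1$, and hence in $S^1gS^1$ for $g=g_{j-1}$. Write $d=xgy$. Since $gd=g$, we have $d=xg\,d\,y$, and thus $d=(xg)^ndy^n$ for all $n$. In a finite quotient of $S$, choose $n$ such that $(xg)^n$ is idempotent. There, we obtain $d=(xg)^nd=(xg)^n$. So $d$ is idempotent in every finite quotient, and hence in $S$ by (A1). But $c_j$ has infinite order.
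\end{proof}

The bound is optimal for every $n$. The free commutative semigroup of rank two has no idempotents, has exactly $n(n+3)/2$ elements of length at most $n$, and is an automaton semigroup (see \cite{cain} or Theorem~\ref{thm:semidirect}).

\begin{corollary}\label{cor:linear}
An infinite semigroup of linear growth without idempotents, or with all its idempotents in a finite ideal, is not an automaton semigroup.
\end{corollary}

This covers the finitely generated semidirect products of \cite[Theorem~19]{drw} and all their infinite finitely generated subsemigroups. It also covers every semigroup that is a disjoint union of finitely many copies of $q^+$, as these have linear growth \cite{ae}.

\begin{example}\label{ex:opposite}
The right ideal $eS$ cannot be replaced by $Se$ or $eSe$ in Theorem~\ref{thm:growth}. Consider the transitions
\[
  \trans{a}{1}{1}{a},\qquad \trans{a}{0}{1}{e},\qquad \trans{e}{0}{0}{e},
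\]
which form the unary adding machine of \cite{bww} with one loop removed. The state $e$ is the identity on $0^*$, and $a^n$ maps $0^m$ to $1^n0^{m-n}$ for $m\ge n$. The product $z=ae$ is undefined on all non-empty words. So the generated semigroup $S$ consists of the distinct elements $a^n$ for $n\ge1$, $ea^n$ for $n\ge0$, and the zero $z$. It has linear growth, its idempotents are $e$ and $z$, and $Se=\{e,z\}$.

By (A2), $S$ is a complete automaton semigroup. By Theorem~\ref{thm:growth}, its opposite is not an automaton semigroup. Thus neither class is closed under anti-isomorphism.
\end{example}

\section{Semidirect Products}

Let $t\mapsto\alpha_t$ be a left action of $T$ by endomorphisms of a non-empty semigroup $F$. The product in $S=F\rtimes T$ is $(f,t)(f',t')=(f\alpha_t(f'),tt')$. We say that $s=(f,t)$ lies \emph{over} $\bar s=t$. If $F$ is finite, then $\psi(f,t)=(f,\alpha_t)$ defines a homomorphism to the finite semigroup $F\rtimes\End(F)$, which is injective on each set $F\times\{t\}$.

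Throughout this section, $T$ is a non-empty subsemigroup of a free monoid or of an abelian group. If $T$ is commutative and finitely generated, we embed it as a generating subset into a group $\Z^d\times G_0$ with $G_0$ finite, and we write $\pi$ for the projection to $\Z^d$.

\paragraph*{Products with an Identity.}
When $T$ has an identity, we can shorten elements as the adding machine does. We state this in a form that will be needed again in the last section.

\begin{lemma}\label{lem:contract}
Let $S$ be finitely generated and residually finite. Consider finitely many cocycles of $S$, each with values in a subsemigroup of $S$ isomorphic to $\Z$, $q^*$ or $\{0,1\}^*$. Suppose that, together with a homomorphism to a finite semigroup, they separate all but finitely many pairs of distinct elements. Then $S$ is an automaton semigroup.

It is complete if, for each of the cocycles that is not total, there is a $z\in S$ with $hz=zh=z$ for all $h$ in the corresponding subsemigroup.
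\end{lemma}
\begin{proof}
The \emph{size} of a value is its absolute value or its length as a word. Choose an integer $K\ge1$ such that $c(x,s)$ always has size at most $K\len s$, values of size $m$ have length at most $K(m+1)$ in $S$, and the elements $z$ have length at most $K$. Put $N=2K^2$.

We turn each cocycle $c$ on $X$ into a recursion on $X\times\{0,\dots,N-1\}$. If $c(x,s)$ is an integer $m$, put
\[
  (x,i)s=(xs,(i+m)\bmod N)\qquad\text{and}\qquad s|_{(x,i)}=\lfloor(i+m)/N\rfloor.
\]
If $c(x,s)$ is a word $b_1\cdots b_m$, use the same action and let $s|_{(x,i)}$ consist of those $b_j$ for which $N$ divides $i+j$. In both cases, $c(x,s)$ can be recovered from the images and sections at the letters $(x,i)$.

If $z$ is given, we make the recursion total with a new letter $\bot$. We put $\bot s=\bot$ and let $s|_\bot$ be the identity of the value monoid. Each undefined transition gets the image $\bot$ and the section $z$. The assumption on $z$ gives the cocycle identity. All sections of $s$ at the letters constructed so far have length at most $\len s/2+2K$.

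Choose $\rho\ge4K$ such that the set $Q$ of elements of length at most $\rho$ contains the exceptional pairs. Add the recursions of the given homomorphism and of a finite quotient that is injective on $Q$. The set $Q$ is closed. Suppose that $s\ne t$ act equally, with $m=\max(\len s,\len t)$ minimal. Then $m>\rho$, and some cocycle separates $s$ and $t$. So they have distinct sections at one of its letters. These act equally and have length at most $m/2+2K<m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:subgroup}
If a semigroup $P$ maps homomorphically onto a group $G$ with finite fibers, then some subgroup of $P$ maps onto $G$.
\end{lemma}
\begin{proof}
Let $e$ be an idempotent in the minimal ideal of the finite semigroup $P_1$ lying over $1$. Then $eP_1e$ is a group, and $ePe$ maps onto $G$. For $x\in ePe$, choose $y\in ePe$ with the inverse image in $G$. Both $xy$ and $yx$ lie in $eP_1e$, so $x$ is invertible in $ePe$.
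\end{proof}

\begin{proposition}\label{prop:identity}
If $T$ has an identity, $F$ is finite and $S=F\rtimes T$ is finitely generated, then $S$ is a complete automaton semigroup.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:contract} to homomorphisms, which are total cocycles on one letter. The semigroup $T$ is finitely generated and residually finite, and $\psi$ shows that $S$ is residually finite too. There is an idempotent $e$ over $1$, and $eSe$ maps onto $T$.

If $T$ is not commutative, it embeds into $\{0,1\}^*$. This embedding and $\psi$ separate the elements of $S$. Two elements of $eSe$ over non-commuting words generate, together with $e$, a copy of $\{0,1\}^*$.

If $T$ is commutative, we combine $\psi$ with the projection to $G_0$. It remains to separate elements with different images in $\Z^d$, and we may assume $d\ge1$. If the cone spanned by $\pi(T)$ contains a line, then $T$ contains a copy of $\Z$. By Lemma~\ref{lem:subgroup}, so does $S$, and we use the coordinates of $\pi$. Otherwise, there are $d$ independent integral linear forms that are non-negative on $\pi(T)$. We use these forms and a copy of $q^*$ in $eSe$.
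\end{proof}

\paragraph*{Products without an Identity.}
Now let $T$ be finitely generated and without an identity. Here, we preserve a suitable height instead of shortening elements.

If $T$ is not commutative, we choose an embedding $T\subseteq B^+$ in which every letter occurs and the total length of a fixed finite generating set is minimal. We put $d=|B|\ge2$ and let $\pi\colon B^*\to\Z^d$ count the letters. Then $\pi(T)$ spans $\Q^d$, by the argument of the defect theorem \cite[Chapter~1]{lothaire}. Indeed, suppose that a non-zero homomorphism $\chi\colon B^*\to\Z$ vanishes on $T$. The monoid $\chi^{-1}(0)$ is free and misses some letter, so rewriting in its basis would shorten the generators.

\begin{lemma}\label{lem:height}
There is an integral linear form on $\Z^d$ whose composition $h$ with $\pi$ is positive on $T$. If $T$ does not have linear growth, we can arrange that the minimum $\ell$ of $h$ on $T$ is attained at two generators $u,v$ with $\pi(u)$ and $\pi(v)$ linearly independent.
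\end{lemma}
\begin{proof}
We have $0\notin\pi(T)$, since $T$ has no identity. So $0$ is not in the convex hull of the images of the generators. Hence the rational polyhedron of linear forms that are at least $1$ on these images is non-empty. As the images span $\Q^d$, it contains no line and thus has a vertex. At a vertex, equality holds for $d$ linearly independent images. We clear denominators. Finally, $d\ge2$ holds in the non-commutative case, and $d\le1$ implies linear growth in the commutative case.
\end{proof}

In the non-commutative case, $h$ is defined on $B^*$ and may be negative on some letters. The subsemigroup $U$ generated by $u$ and $v$ is free in this case, and it is free commutative in the other one.

\begin{lemma}\label{lem:recursion}
Suppose that $T$ does not have linear growth. Then $T$ has a total recursion with the following properties.
\begin{enumerate}
\item Each section of $t$ at a letter is a product of $\lfloor(i+h(t))/\ell\rfloor$ factors from $\{u,v\}$, for some $0\le i<\ell$.
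\item Elements acting equally have the same image under $\pi$. If $T$ is not commutative, they are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The commutative case.} Add a large multiple of $h$ to each coordinate of $\pi$ to make it positive on $T$. Let $C$ consist of these $d$ homomorphisms and the zero homomorphism. Together with $h$, they determine $\pi$. Some $\lambda\in C$ has $\delta=\lambda(u)-\lambda(v)\ne0$. Let $N$ exceed all values of all $c\in C$ on the generators. Then $0<|\delta|<N$.

The letters are the triples $(c,i,j)$ with $c\in C$, $0\le i<\ell$ and $0\le j<N$. An element $t$ adds $h(t)$ to $i$ modulo $\ell$ and adds $c(t)$ to $j$ modulo $N$. Its section is
\[
  u^kv^{n-k},\qquad\text{where } n=\lfloor(i+h(t))/\ell\rfloor \text{ and } k=\lfloor(j+c(t))/N\rfloor.
\]
Both $n$ and $k$ are additive cocycles, and $0\le k\le1\le n$ holds for generators. So $0\le k\le n$ and $n\ge1$ always hold, and we have a recursion.

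Let $s$ and $t$ act equally. Write $\Delta c=c(s)-c(t)$, define $\Delta h$ in the same way, and put $\gamma=\lambda(v)\Delta h/\ell$. The action on $(c,0,0)$ shows that $\ell$ divides $\Delta h$ and that $N$ divides $\Delta c$. The sections $s',t'$ at this letter act equally and satisfy
\[
  h(s')-h(t')=\Delta h\qquad\text{and}\qquad\lambda(s')-\lambda(t')=\tfrac{\delta}{N}\Delta c+\gamma.
\]
Iterating with $c=\lambda$ gives integers $x_0=\Delta\lambda$ and $x_{m+1}=\frac\delta Nx_m+\gamma$. The integers $x_{m+1}-x_m=(\delta/N)^m(x_1-x_0)$ tend to $0$, which forces $x_1=x_0$. So $\Delta\lambda=\gamma/(1-\delta/N)$. This also applies to the pair $s',t'$, which has the same $\gamma$. Therefore
\[
  \tfrac\delta N\Delta c+\gamma=\gamma/(1-\delta/N)\qquad\text{for all } c\in C.
\]
Taking $c=0$ gives $\gamma=0$, and thus $\Delta h=0$. Then $\Delta c=0$ for all $c\in C$.

\emph{The non-commutative case.} Let $K\geq1$ be an integer bounding $|h|$ on the letters of $B$, and put $M=K(|uv|+1)$. For $s\in T^1$ and $n=\lfloor h(s)/\ell\rfloor$, write $s=b_1\cdots b_nr$, where $b_1\cdots b_j$ is the shortest prefix of $s$ of height at least $j\ell$. Then
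\begin{equation}\label{eq:blocks}
  j\ell\le h(b_1\cdots b_j)<j\ell+K\qquad\text{for } 0\le j\le n.
\end{equation}
So the \emph{blocks} $b_j$ and the \emph{remainder} $r$ have height less than $\ell+K$. A long factor of a word in $T$ contains many generators and thus has large height. Hence there are only finitely many blocks and remainders. We regard each block, including the empty one, as a symbol, and we let $\beta(s)$ be the sequence of blocks of $s$. With a new symbol $\#$, write $\#^M\beta(s)=\sigma(s)\tau(s)$, where $\tau(s)$ has $M$ symbols. Put
\[
  x(s)=(r,i,\tau(s))\qquad\text{with } i=h(s)\bmod\ell.
\]

For $t\in T$, the sequence $\beta(st)$ extends $\beta(s)$ by $\lfloor(i+h(t))/\ell\rfloor\ge1$ blocks. The new blocks and the new remainder depend only on $r$, $i$ and $t$, because $h(b_1\cdots b_n)=n\ell+i-h(r)$. So the equations $x(s)t=x(st)$ and $\sigma(st)=\sigma(s)\,c(x(s),t)$ define a total cocycle $c$ on the finite set of all $x(s)$. For every map $\varphi$ from the symbols to $\{u,v\}$, we take a copy of this set with the sections $t|_x=\varphi(c(x,t))$. The union of these recursions has the first property.

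Suppose that $s\ne t$ act equally. Their action on $x(1)$ gives $x(s)=x(t)$. So they have the same remainder, and $\beta(s)\ne\beta(t)$. Let $k$ be the number of blocks in the longest common suffix of $\beta(s)$ and $\beta(t)$, and choose the pair such that $k$ is minimal. Since $\tau(s)=\tau(t)$, we have $k\ge M$. The words $\sigma(s)$ and $\sigma(t)$ share their last $k-M$ symbols, and both have a preceding symbol, in which they differ. Choose $\varphi$ separating these two symbols.

The sections $s'=\varphi(\sigma(s))$ and $t'=\varphi(\sigma(t))$ at $x(1)$ act equally. Up to exchanging them, we have $s'\in\{u,v\}^*uw$ and $t'\in\{u,v\}^*vw$, where $w$ is a product of $k-M$ factors from $\{u,v\}$. So $s'\ne t'$. Each of their common suffixes in $B^*$ consists of fewer than $|uv|$ letters followed by at most $k-M$ such factors. Its height is thus at most $(k-M)\ell+K|uv|$.

On the other hand, by minimality, $s'$ and $t'$ share their last $k$ blocks and their remainder. By \eqref{eq:blocks}, this common suffix has height greater than $k\ell-K$. Hence $M\ell<K(|uv|+1)$, contrary to the choice of $M$.
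\end{proof}

\begin{theorem}\label{thm:semidirect}
Let $T$ be a non-empty subsemigroup of a free monoid or of an abelian group. Let $F$ be a non-empty semigroup, assumed finite if $T$ has an identity, and let $S$ be a semidirect product $F\rtimes T$ or $F\rtimes T^0$. Then $S$ is an automaton semigroup if and only if
\begin{enumerate}
\item $S$ is finitely generated, and
\item $T$ has an identity or does not have linear growth.
\end{enumerate}
In this case, $F\rtimes T$ is a complete automaton semigroup.
\end{theorem}
\begin{proof}
We may assume that $S$ is finitely generated. Then so are $F\rtimes T$ and $T$. If $T$ has no identity, an element $t$ of minimal height is not a product of two elements. Every generating set of $S$ then contains $F\times\{t\}$. So $F$ is finite in all cases.

If the second condition fails, $S$ is infinite and has linear growth, and its idempotents, if any, lie in the finite ideal $F\times\{0\}$. Corollary~\ref{cor:linear} applies.

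For the converse, it suffices to treat $S=F\rtimes T$. Indeed, a complete automaton for it extends to an automaton for $F\rtimes T^0$ if we leave the new elements undefined on its letters and add the recursion of $\psi$. By Proposition~\ref{prop:identity}, we may assume that $T$ has no identity. Take the recursion from Lemma~\ref{lem:recursion}, with alphabet $X$.

To lift it to $S$, we construct a total cocycle $\mu$ of $U$ on a finite set $Y$, with values in $S$, such that $\mu(y,t)$ lies over $t$. If $U$ is free, we take a single letter and choose arbitrary lifts of $u$ and $v$.

If $U$ is free commutative, let $F'=\alpha_{uv}^n(F)$ for large $n$. The commuting endomorphisms $\alpha_u$ and $\alpha_v$ restrict to automorphisms of $F'$. We can thus form $F'\rtimes\Z^2$, whose elements over $U\subseteq\Z^2$ belong to $S$. By Lemma~\ref{lem:subgroup}, it has a subgroup $E$ mapping onto $\Z^2$. Choose $\tilde u,\tilde v\in E$ over $u,v$. Since $\tilde v$ has finitely many conjugates, some power $\tilde u^N$ with $N\geq1$ commutes with it. On $Y=\{0,\dots,N-1\}$, put
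\[
  y\cdot u^iv^j=y'=(y+i)\bmod N\qquad\text{and}\qquad\mu(y,u^iv^j)=\tilde u^{\,i-y'}\,\tilde v^{\,j}\,\tilde u^{\,y'}.
\]
In the product of two consecutive values, the exponent of $\tilde u$ between the two powers of $\tilde v$ is divisible by $N$. This gives the cocycle identity.

Now define a total recursion of $S$ on $X\times Y$ by
\[
  (x,y)s=(x\bar s,\ y\cdot\bar s|_x)\qquad\text{and}\qquad s|_{(x,y)}=\mu(y,\bar s|_x).
\]
The action of $s$ determines that of $\bar s$ on $X^*$. Add the recursions of $\psi$ and, in the commutative case, of the projection to $G_0$. The action is then faithful by the second property in Lemma~\ref{lem:recursion}. By the first property, the finite set $\{s\mid h(\bar s)\le L\ell\}$ is closed for every integer $L$. It generates $S$ for large $L$.
\end{proof}

The proof applies equally to the opposite of $S$. It only uses the projection to $T$, the homomorphism $\psi$, idempotents and subgroups, and the opposite of $T$ is of the same kind as $T$. Taking $F$ trivial gives the following.

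\begin{corollary}
A finitely generated subsemigroup of a free semigroup is an automaton semigroup if and only if it is not commutative. A finitely generated cancellative commutative semigroup is an automaton semigroup if and only if it has an identity or its group of fractions has rank at least two.
\end{corollary}

\section{Complete and Partial Automaton Semigroups}

\paragraph*{Commutative Semigroups.}
For a finitely generated commutative semigroup $S$, put
\[
  \Stab(S)=\{a\in S\mid az=z \text{ for some } z\in S\}.
\]
This is the preimage of $1$ under the natural map from $S$ to its universal abelian group. Apply Dickson's lemma to the exponent vectors of the elements in a fiber of this map. It shows that $\Stab(S)$ is finitely generated or empty, and that each fiber is a finite union of sets $s\Stab(S)^1$. Also note that $S$ contains a copy of $q^*$ if and only if $eS$ is infinite for some idempotent $e$, because $eS$ is a finitely generated commutative monoid.

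\begin{theorem}\label{thm:commutative}
Let $S$ be a commutative semigroup of linear growth.
\begin{enumerate}
\item $S$ is an automaton semigroup if and only if it is finite or contains a copy of $q^*$.
\item $S$ is a complete automaton semigroup if and only if each of $S$ and $\Stab(S)$ is finite or contains a copy of $q^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Necessity.} The condition on $S$ follows from Theorem~\ref{thm:growth}. Suppose that $S$ is generated by a complete automaton over $\Sigma$ and that $\Stab(S)$ is infinite. Then $az=z$ for some $z$ and some $a$ of infinite order. Let $Z$ be the finite set of sections of $z$, and let
\[
  P=\{(y,s,y')\in Z\times S\times Z\mid y=sy'\}\cup\{0\}.
\]
We put $(y,s,y')(y',t,y'')=(y,st,y'')$ and let all other products be $0$. Define a recursion of $P$ on $Z\times\Sigma$ as follows. The triple $(y,s,y')$ maps $(y,x)$ to $(y',xs)$ with section $(y|_x,s|_x,y'|_{xs})$, and all other transitions are undefined. The section lies in $P$ because $y|_x=s|_x\,y'|_{xs}$. The action is faithful: it reveals $y$ and $y'$, and the second components reproduce the action of $s$ on $\Sigma^*$.

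The sections of $(z,a,z)$ therefore generate an infinite automaton semigroup of linear growth. By Theorem~\ref{thm:growth}, some idempotent $(y,e,y)$ generates an infinite right ideal in it. So, for some $y'\in Z$, infinitely many $s\in eS$ satisfy $sy'=y$. They lie in one fiber of the map to the universal group, and hence in finitely many sets $s_ie\Stab(S)^1$. As $e\in\Stab(S)$, it follows that $e\Stab(S)$ is infinite. Thus $\Stab(S)$ contains a copy of $q^*$.

\emph{Sufficiency.} Finitely generated commutative semigroups are residually finite \cite{malcev}, so we can use Lemma~\ref{lem:contract}. By Lemma~\ref{lem:gap}, there is a finite set $V$ of elements of infinite order such that $S^1$ is the union of a finite set and finitely many sets $zv^*$ with $v\in V$.

For $v\in V$, choose a maximal set $X_v\subseteq S^1$ containing $1$ such that the sets $xv^*$ with $x\in X_v$ are infinite and pairwise disjoint. It is finite by Lemma~\ref{lem:count}. If $xsv^*$ is finite, we leave $x\cdot s$ undefined. Otherwise, there are unique $x\cdot s\in X_v$ and $c_v(x,s)\in\Z$ with
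\[
  xsv^n=(x\cdot s)\,v^{n+c_v(x,s)}\qquad\text{for all large } n.
\]
By commutativity, this is a cocycle.

We claim that these cocycles separate all but finitely many pairs. In the Noetherian algebra $\Q[S^1]$, consider the ideal $\mathfrak a$ of all elements that are annihilated, for each $v\in V$, by some non-zero polynomial in $v$. By the choice of $V$, each element of $\mathfrak a$ generates an ideal of finite dimension. So $\mathfrak a$ has finite dimension and is supported on a finite subset of $S^1$. If $c_v$ does not separate $s$ and $t$, then either $sv^n=tv^n$ for large $n$, or both $sv^*$ and $tv^*$ are finite. Hence $s-t\in\mathfrak a$ for every pair that no $c_v$ separates. This proves the claim.

It remains to place the values of each $c_v$ in a suitable subsemigroup of $S$. If $c_v$ is not total, then $zv^k=z$ for some $z\in S$ and $k\ge1$. In particular, $\Stab(S)$ is then infinite. If $c_v$ is total, we put $k=1$.

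Suppose first that $x\cdot s=x$ always implies $c_v(x,s)\ge0$. Then the graph of the action of the generators on $X_v$ has no cycles of negative weight. Let $m(x)\le0$ be the least weight of a path ending in $x$. The cocycle $m(x)+c_v(x,s)-m(x\cdot s)$ is non-negative and separates the same pairs. We place its values in a copy of $q^*$. Under the hypothesis of the second statement, if $c_v$ is not total, we can take a copy $\{e,a,a^2,\dots\}$ inside $\Stab(S)$. If $az'=z'$, then $ez'$ is fixed by all its elements, as Lemma~\ref{lem:contract} requires.

Otherwise, $xsv^n=xv^{n-l}$ holds for some $x\in X_v$, $s\in S$, $l>0$ and all large $n$. Lemma~\ref{lem:count} gives $s^iv^j=s^{i'}v^{j'}$ with $(i,j)\ne(i',j')$. Multiplying by $xv^n$ shows $j'-j=l(i'-i)$, and we may assume $i'>i$. Multiplying instead by suitable powers of $s$ and $v$ gives $(sv^l)^M=(sv^l)^{M+i'-i}$ for large $M$. So some power $e$ of $sv^l$ is idempotent. The element $ev$ is a unit of $eS$. It has infinite order, because $e$ fixes $xv^n$ for large $n$. We place the values in the infinite cyclic group generated by $(ev)^k$. If $c_v$ is not total, all elements of this group fix $ez$.

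Lemma~\ref{lem:contract} now gives both statements.
\end{proof}

\begin{example}
Let $S$ be the disjoint union of $\{a,a^2,\dots\}\cong q^+$ and $\{e,b,b^2,\dots\}\cong q^*$, where $a$ acts as an identity on the second part. Then $\Stab(S)=\{e,a,a^2,\dots\}$ is infinite and contains no copy of $q^*$. So $S$ is an automaton semigroup but not a complete one, although $S^0$ is complete by (A2). This answers \cite[Open Problem~5]{drw} and \cite[Open problem~5.3]{cain} negatively.
\end{example}

\paragraph*{Undecidability.}
For arbitrary automata, there is no effective criterion for completeness. An automaton is \emph{invertible} if the transitions leaving any one state have distinct outputs.

\begin{theorem}\label{thm:undecidable}
It is undecidable whether a given invertible partial automaton generates a complete automaton semigroup.
\end{theorem}
\begin{proof}
Gillibert \cite{gillibert} constructed an automaton group $G$ for which it is undecidable whether a given element $g$ has finite order. From $g$, we can compute a complete invertible automaton over an alphabet $\Sigma$ that generates $G$ as a semigroup and has $1$ and $g$ among its states. Add a letter $\#$, a state $a$ and the transitions
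\[
  \trans{a}{\#}{\#}{g}\qquad\text{and}\qquad\trans{a}{x}{x}{1}\quad\text{for } x\in\Sigma.
\]
The resulting invertible automaton generates the disjoint union $S$ of $A=\{a,a^2,\dots\}$ and the ideal $G$, on which $a$ acts as an identity. We have $a^i=a^j$ if and only if $g^i=g^j$. Let $\rho\colon S\to G$ be the retraction with $\rho(a)=1$.

Suppose that $g$ has finite order. Let $s\in S$ act on $\Sigma$ as $\rho(s)$ does, with the same sections, and add the recursion of the finite quotient $S\to A^0$. This gives a complete automaton for $S$.

Suppose that $g$ has infinite order and that some complete automaton generates $S$. From $a^m1=1$, we get
\[
  \rho(a^m|_w)=\rho(1|_w)\,\rho(1|_{wa^m})^{-1}.
\]
So the sections of powers of $a$ that lie in $G$ belong to one finite set. For the others, we compare lengths as in \cite{bc17}. Let $a^L$ be the highest power of $a$ among the states. A section $a^j$ of $a^{Ln}$ is a product of $n$ states and also a product of $Ln$ elements of $S$. All these factors lie in $A$, so $j\le Ln$ and $j\ge Ln$. Hence the elements $a^{Ln}$ have boundedly many sections, contrary to (A3).

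Thus $S$ is a complete automaton semigroup if and only if $g$ has finite order.
\end{proof}

\begin{remark}
Without commutativity, the idempotent provided by Theorem~\ref{thm:growth} does not suffice to make a semigroup of linear growth an automaton semigroup. For an infinite set $J$ of natural numbers, take the monoid with zero whose non-zero elements are the factors of the words $xa^ny$ with $n\in J$. These monoids are infinite and have linear growth. They form uncountably many isomorphism classes, while there are only countably many automata.
\end{remark}

Our classifications of commutative semigroups require cancellativity or linear growth, and we do not know how to remove both assumptions.

\begin{problem}
Which finitely generated commutative semigroups are automaton semigroups, and which are complete automaton semigroups?
\end{problem}

\end{document}
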